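\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of Rapaport's theorem]{A short proof of Rapaport's theorem on non-Rajchman self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Rapaport's algebraic description
of the self-similar systems on $\R^{d}$ that generate a non-Rajchman
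measure. Renewal theory is replaced by the observation that the frequencies
at which the modulus of the Fourier transform is close to its upper limit
are far apart.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Introduction}

Put $e(t):=e^{2\pi\mathrm{i}t}$. We normalise the Fourier transform of a
Borel probability measure $\nu$ on $\R^{d}$ as
\[
\widehat{\nu}(\xi):=\int e(\ip{\xi}{x})\,d\nu(x),
\]
and call $\nu$ Rajchman when $\widehat{\nu}$ vanishes at infinity.

A self-similar iterated function system (IFS) on $\R^{d}$ is a family
\[
\Phi=\{\varphi_{i}(x)=r_{i}U_{i}x+a_{i}\}_{i=1}^{\ell},\qquad
0<r_{i}<1,\quad U_{i}\in O(d),\quad a_{i}\in\R^{d}.
\]
By \cite{Hut}, exactly one nonempty compact set $K$, the attractor, solves
$K=\bigcup_{i}\varphi_{i}(K)$. Likewise, for each probability vector
$p=(p_{i})_{i=1}^{\ell}$ exactly one Borel probability measure $\mu$, the
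self-similar measure, solves $\mu=\sum_{i}p_{i}\cdot\varphi_{i}\mu$, where
$\varphi_{i}\mu$ is the pushforward. If $p$ is positive, meaning that none of
its entries is zero, then $\mu$ has support $K$. The system is called
affinely irreducible when no proper affine subspace is preserved by all of
its maps. Without this assumption $\mu$ lives on a hyperplane and cannot be
Rajchman.

Which irreducible systems generate a non-Rajchman measure? For Bernoulli
convolutions, Erd\H{o}s \cite{Er} and Salem \cite{Sa} found that the
answer is governed by Pisot numbers. The following two results settle the
question for every affinely irreducible system $\{r_{i}x+a_{i}\}_{i=1}^{\ell}$
on the line with $0<r_{i}<1$.

\begin{thm}[Li--Sahlsten, \cite{LS}]\label{thm:LS}
If some positive probability vector gives a non-Rajchman measure, then
$r_{1},\dots,r_{\ell}$ generate a cyclic multiplicative group.
\end{thm}

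\begin{thm}[Br\'emont, \cite{Br}]
Assume that this group is cyclic, with generator $r<1$. Then a positive
probability vector giving a non-Rajchman measure exists exactly when $1/r$
is a Pisot number and an affine change of variable puts all the $a_{i}$ in
$\Q(r)$.
\end{thm}

Varj\'u and Yu \cite{VY} gave another proof of the necessity of Br\'emont's
conditions. Rapaport \cite{Ra} then answered the question in every dimension
and for arbitrary orthogonal parts. Recently Feng and Yi \cite{FY} obtained
an analogue for self-affine systems whose maps share one linear part. We are
not aware of a proof of Rapaport's theorem other than the original one, and
our aim is to give a much shorter one.

\subsection{The main result}

Two definitions are needed for the statement.

\begin{defn}
Distinct complex numbers $\theta_{1},\dots,\theta_{k}$ of modulus greater
than $1$ form a P.V. $k$-tuple if they are roots of a monic polynomial in
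$\Z[X]$ whose other roots all lie in the open unit disc.
\end{defn}

\begin{defn}\label{def:proj}
Let $\V\subset\R^{d}$ be a linear subspace of dimension $d'>0$ that is
preserved by every $U_{i}$, let $\pi_{\V}$ be the orthogonal projection onto
it, and let $S:\V\to\R^{d'}$ be an isometry, not necessarily linear. The maps
$\varphi_{i}':=S\circ\pi_{\V}\circ\varphi_{i}\circ S^{-1}$ have the form
$\varphi_{i}'(x)=r_{i}U_{i}'x+a_{i}'$ with $U_{i}'\in O(d')$. We call
$\Phi'=\{\varphi_{i}'\}_{i=1}^{\ell}$ a projection of $\Phi$.
\end{defn}

Real matrices also act on complex vectors, for which we use the inner product
$\ip{z}{w}=\sum_{j}z_{j}\overline{w_{j}}$.

\begin{thm}[Rapaport, \cite{Ra}]\label{thm:main}
An affinely irreducible self-similar IFS $\Phi$ on $\R^{d}$ has a
non-Rajchman self-similar measure with a positive probability vector if and
only if it has a projection
$\Phi'=\{r_{i}U_{i}'x+a_{i}'\}_{i=1}^{\ell}$ with the two properties below.
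Here $\mathbf{H}$ is the group generated by the matrices $r_{i}U_{i}'$, and
$\mathbf{N}:=\mathbf{H}\cap O(d')$.
\begin{enumerate}
\item\label{c1} $\mathbf{N}$ is a finite normal subgroup of $\mathbf{H}$ with
cyclic quotient.
\item\label{c2} Whenever $A\in\mathbf{H}$ is a contraction whose coset
generates $\mathbf{H}/\mathbf{N}$, one can find $k\ge1$, a P.V. $k$-tuple
$\{\theta_{1},\dots,\theta_{k}\}$, nonzero vectors
$\zeta_{1},\dots,\zeta_{k}\in\C^{d'}$ and polynomials $P_{i,V}\in\Q[X]$ such
that
\[
A^{-1}\zeta_{j}=\theta_{j}\zeta_{j}\quad\text{and}\quad
\ip{Va_{i}'}{\zeta_{j}}=P_{i,V}(\theta_{j})
\]
for all $1\le j\le k$, $1\le i\le\ell$ and $V\in\mathbf{N}$.
\end{enumerate}
\end{thm}

None of the earlier results on the Rajchman property is used below. Apart
from the basic facts in \cite{Hut}, we quote only the textbook theorems of
Kronecker and Fatou on rational power series, which are stated in
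Section~\ref{sub:pisot}.

\subsection{About the proof}

The argument in \cite{Ra} rests on a renewal theorem from \cite{BDGHU} for the
closed group generated by the linear parts of $\Phi$. When that group is not
discrete, the renewal theorem is combined with its Lie structure and with
estimates of oscillatory integrals along curves, in two separate cases. When
it is discrete, the renewal theorem enters both directions of the proof. We
replace all of this by three elementary steps.

\emph{Discreteness.} Suppose that
$L:=\limsup_{|\xi|\to\infty}|\hmu(\xi)|$ is positive, and let $\xi$ be a large
frequency with $|\hmu(\xi)|$ close to $L$. Self-similarity expresses
$\hmu(\xi)$ as an average of numbers of modulus at most $L+o(1)$, so most of
these numbers are close to $\hmu(\xi)$. This leads to
\begin{equation}\label{eq:intro}
\hmu(\xi+\delta)=\hmu(\xi)\hmu(\delta)+o(1)\quad\text{when }|\delta|=o(|\xi|).
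\end{equation}
Hence two such frequencies are either at distance less than $1$, or at
distance at least a fixed multiple of their length (Lemma~\ref{lem:gap}).
The linear parts of $\Phi$ carry such frequencies to such frequencies, and
so they have to act discretely on a suitable subspace. This is the main new
point. For $d=1$ it already proves Theorem~\ref{thm:LS}.

\emph{The arithmetic condition.} Once the group is discrete, we sum the
variance of the one-step average over an orbit of frequencies. The sum
telescopes, and this yields the square summability needed for Pisot's theorem.

\emph{The converse.} A first moment estimate shows that $|\hmu|$ stays near
$1$ on a whole orbit when $p_{1}$ is near $1$.

Several ingredients are borrowed. Br\'emont \cite[Section 3]{Br} used the
subharmonicity of $|\hmu|$, together with compactness, to find a geometric
progression along which $|\hmu|$ has a positive limit. He did so on the line,
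after obtaining discreteness from renewal theory, and Lemma~\ref{lem:chain}
is a version of his idea. The pair of words compared in
Proposition~\ref{prop:l2} comes from \cite{VY} and \cite{Ra}.
Lemma~\ref{lem:pisot} is a known result of Pisot \cite{Pi} and K\"ornyei
\cite{Ko}, which we prove by the classical method of
\cite[Chapter I]{Sa2} and apply to eigenvectors as in \cite{Ra}. The converse
descends from \cite{Er}, and taking $p$ near a vertex of the simplex also
follows \cite{Ra}. Finally, \eqref{eq:intro} is similar in spirit to the
description of limits of characters for Bernoulli convolutions in \cite{BM}.

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation. The first of the three steps is
carried out in Section~\ref{sec:reduction}, and the other two in
Section~\ref{sec:discrete}. They are combined in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

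\subsection{General notations}

We write $\|t\|$ for the distance from $t\in\R$ to $\Z$. It is subadditive,
and $4\|t\|\le|e(t)-1|\le2\pi\|t\|$. Euclidean and operator norms are both
denoted by $|\cdot|$. Linear maps act on frequencies from the right by
$\xi.g:=g^{T}\xi$, so that $\ip{\xi.g}{x}=\ip{\xi}{gx}$. If $g$ is a multiple
of an orthogonal map, then $|\xi.g|=|\xi||g|$.

From now on $\Phi$ is affinely irreducible. Set $A_{i}:=r_{i}U_{i}$ and
$r_{\min}:=\min_{i}r_{i}$. Let $G$ be the group generated by
$A_{1},\dots,A_{\ell}$, with no closure taken, and let $N:=G\cap O(d)$. This is
the kernel of the homomorphism $g\mapsto|g|$, so it is normal in $G$.

The affine hull of $K$ is preserved by every $\varphi_{i}$, and any affine
subspace with this property contains $K$. Thus irreducibility is equivalent
to $K$ not lying in a hyperplane. Irreducibility also gives
\begin{equation}\label{eq:span}
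\operatorname{span}\{ga_{i}:g\in G,\ 1\le i\le\ell\}=\R^{d},
\end{equation}
because the left-hand side is preserved by every $\varphi_{i}$.

For a word $w=i_{1}\dots i_{n}$ over $\{1,\dots,\ell\}$, possibly empty, put
$\varphi_{w}:=\varphi_{i_{1}}\circ\dots\circ\varphi_{i_{n}}$ and
$a_{w}:=\varphi_{w}(0)$, and let $A_{w}$, $r_{w}$, $p_{w}$ be the
corresponding products. Then
\begin{equation}\label{eq:piece}
\widehat{\varphi_{w}\mu}(\xi)=e(\ip{\xi}{a_{w}})\,\hmu(\xi.A_{w}).
\end{equation}
For $0<t<1$ let $\mathcal{W}_{t}$ consist of the words $i_{1}\dots i_{n}$ with
$r_{i_{1}\dots i_{n}}\le t<r_{i_{1}\dots i_{n-1}}$. Iterating the equation that
defines $\mu$, we get
\begin{equation}\label{eq:cut}
\mu=\sum_{w\in\mathcal{W}_{t}}p_{w}\cdot\varphi_{w}\mu,\qquad\text{where }
r_{\min}t<r_{w}\le t\text{ for }w\in\mathcal{W}_{t}.
\end{equation}

\subsection{Basic properties of $G$}

\begin{lem}\label{lem:G}
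The group $G$ is discrete if and only if $N$ is finite and $G/N$ is cyclic.
In that case $\{g\in G:s\le|g|\le t\}$ is finite for all $0<s<t$, and
$A_{1}^{m}$ is central in $G$ for some $m\ge1$.
\end{lem}

\begin{proof}
A discrete subgroup of $GL_{d}(\R)$ is closed, so it meets every compact set
in a finite set. Hence $G$ is discrete exactly when all the sets in the
statement are finite. This in turn means that $N$ is finite and that
$\{|g|:g\in G\}\cong G/N$ is a discrete, that is cyclic, subgroup of
$\R_{>0}$. Conjugation by $A_{1}$ preserves norms, so it permutes the elements
of each coset of $N$. We may therefore take $m=(\#N)!$.
\end{proof}

\section{Reduction to the discrete case}\label{sec:reduction}

In this section $\mu$ is the self-similar measure of a positive probability
vector $p$, and we assume that
\[
L:=\limsup_{|\xi|\to\infty}|\hmu(\xi)|>0.
\]
Our goal is the following statement.

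\begin{prop}\label{prop:reduction}
There are a $G$-invariant linear subspace $\V\subset\R^{d}$ and a nonzero
$\xi\in\V$ such that the group $G_{\V}:=\{g|_{\V}:g\in G\}$ is discrete, and
$|\hmu(\xi.h)|\to L$ as $|h|\to\infty$ with $h\in G_{\V}$.
\end{prop}

\subsection{A maximum principle}

Self-similarity and \eqref{eq:piece} give
\begin{equation}\label{eq:sub}
|\hmu(\xi)|\le\sum_{i=1}^{\ell}p_{i}|\hmu(\xi.A_{i})|.
\end{equation}
So from any $\xi$ we can move to one of the points $\xi.A_{i}$ without
decreasing $|\hmu|$. If $|\xi|>\rho>0$, then after finitely many such moves we
arrive in the compact annulus
\[
\Omega_{\rho}:=\{\eta\in\R^{d}:r_{\min}\rho\le|\eta|\le\rho\}.
\]
We refer to this as a descent from $\xi$ to $\Omega_{\rho}$.

\begin{lem}\label{lem:c}
We have $c:=\sup_{|\xi|\ge1}|\hmu(\xi)|<1$.
\end{lem}

\begin{proof}
Take $0<\rho<1$ with $\rho\diam K<1$. By descent,
$c\le\max_{\Omega_{\rho}}|\hmu|$. If $|\hmu(\eta)|=1$ for some
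$\eta\in\Omega_{\rho}$, then $\ip{\eta}{\cdot}$ is constant modulo $1$ on $K$.
It varies by less than $1$ on $K$, so it is constant there. This is
impossible, as $K$ does not lie in a hyperplane.
\end{proof}

\begin{lem}\label{lem:chain}
There are nonzero $\eta_{0},\eta_{1},\ldots\in\R^{d}$ and indices
$i_{1},i_{2},\ldots$ such that $\eta_{k-1}=\eta_{k}.A_{i_{k}}$ for $k\ge1$, and
\[
\lim_{k\to\infty}|\hmu(\eta_{k}.A_{w})|=L\quad\text{for every word }w.
\]
\end{lem}

\begin{proof}
Choose $\xi_{n}$ with $1<|\xi_{n}|\to\infty$ and $|\hmu(\xi_{n})|\to L$. List
the points of a descent from $\xi_{n}$ to $\Omega_{1}$ in reverse order, as
$\eta_{n,0},\dots,\eta_{n,k_{n}}=\xi_{n}$. Then $k_{n}\to\infty$, and for
suitable indices $i(n,k)$,
\[
\eta_{n,0}\in\Omega_{1},\qquad\eta_{n,k-1}=\eta_{n,k}.A_{i(n,k)},\qquad
|\hmu(\eta_{n,k})|\ge|\hmu(\xi_{n})|.
\]
Pass to a diagonal subsequence along which $\eta_{n,0}$ converges and, for
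each $k$, the index $i(n,k)$ is eventually equal to some $i_{k}$. The limits
$\eta_{k}:=\lim_{n}\eta_{n,k}$ exist and are nonzero. They satisfy
$\eta_{k-1}=\eta_{k}.A_{i_{k}}$ and $|\hmu(\eta_{k})|\ge L$. In particular
$|\eta_{k}|\to\infty$.

Now fix $w$, and let $u$ range over the words of the same length. By
\eqref{eq:sub} and the definition of $L$, as $k\to\infty$,
\[
L\le\sum_{u}p_{u}|\hmu(\eta_{k}.A_{u})|
\le p_{w}|\hmu(\eta_{k}.A_{w})|+(1-p_{w})L+o(1).
\]
Since $p_{w}>0$, the lower limit of $|\hmu(\eta_{k}.A_{w})|$ is at least $L$.
Its upper limit is at most $L$ by definition.
\end{proof}

\subsection{Gaps between extremal frequencies}

\begin{lem}\label{lem:gap}
There is $\kappa>0$ such that if $|\hmu(\xi)|,|\hmu(\xi')|\ge L-\kappa$ and
$|\xi-\xi'|\le\kappa|\xi|$, then $|\xi-\xi'|<1$.
\end{lem}

\begin{proof}
Otherwise, for each $n\ge2$ there are $\xi,\delta\in\R^{d}$, depending on
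$n$, with
\[
1\le|\delta|\le|\xi|/n\quad\text{and}\quad
|\hmu(\xi)|,\,|\hmu(\xi+\delta)|\ge L-1/n.
\]
Put $t:=(|\xi||\delta|)^{-1/2}<1$, so that $t|\xi|\ge n^{1/2}$ and
$t|\delta|\le n^{-1/2}$. Below, $w$ ranges over $\mathcal{W}_{t}$, and $o(1)$
tends to $0$ as $n\to\infty$ uniformly in $w$. Set
\[
z_{w}:=\widehat{\varphi_{w}\mu}(\xi)\quad\text{and}\quad
y_{w}:=\widehat{\varphi_{w}\mu}(\delta).
\]
By \eqref{eq:cut} we have $\sum p_{w}z_{w}=\hmu(\xi)$ and
$\sum p_{w}y_{w}=\hmu(\delta)$.

Since $|\xi.A_{w}|\ge r_{\min}n^{1/2}$, it follows from \eqref{eq:piece} that
$|z_{w}|\le L+o(1)$. Therefore $|\hmu(\xi)|=L+o(1)$, and
\begin{equation}\label{eq:var}
\sum p_{w}|z_{w}-\hmu(\xi)|^{2}=\sum p_{w}|z_{w}|^{2}-|\hmu(\xi)|^{2}=o(1).
\end{equation}
On $\varphi_{w}(K)$, the function $e(\ip{\delta}{\cdot})$ differs from its
mean $y_{w}$ by at most $2\pi t|\delta|\diam K=o(1)$. Hence
$\widehat{\varphi_{w}\mu}(\xi+\delta)=z_{w}y_{w}+o(1)$. We average over $w$,
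and use \eqref{eq:var}, $|y_{w}|\le1$ and the Cauchy--Schwarz inequality to
get
\[
\hmu(\xi+\delta)=\sum p_{w}z_{w}y_{w}+o(1)=\hmu(\xi)\hmu(\delta)+o(1).
\]
As $|\delta|\ge1$, taking absolute values and letting $n\to\infty$ gives
$L\le cL$. This contradicts Lemma~\ref{lem:c}, because $L>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reduction}}

\begin{proof}
Take $\eta_{k}$ from Lemma~\ref{lem:chain}, let $\eta$ be a limit point of the
unit vectors $\eta_{k}/|\eta_{k}|$, and set
\[
\V:=\operatorname{span}\{\eta.A_{w}:w\text{ is a word}\}.
\]
Each $A_{i}^{T}=r_{i}U_{i}^{-1}$ maps $\V$ into, hence onto, itself. So $\V$
is $G$-invariant. Consecutive vectors $\eta_{k}/|\eta_{k}|$ are related by one
of the $U_{i}$, so all of them are at the same distance from $\V$. That
distance is $0$, since $\eta\in\V$. Thus $\eta_{k}\in\V$ for every $k$.

Write $B_{w}:=A_{w}|_{\V}$, and let $\Sigma$ be the semigroup of all the
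$B_{w}$. Note that $v.B_{w}=v.A_{w}$ for $v\in\V$. We claim that
\begin{equation}\label{eq:sep}
B,B'\in\Sigma\text{ and }|B-B'|\le\kappa|B|\quad\Longrightarrow\quad B=B'.
\end{equation}
Indeed, fix a word $w$. By Lemma~\ref{lem:chain}, for large $k$ the
frequencies $\eta_{k}.B_{w}B$ and $\eta_{k}.B_{w}B'$ satisfy the hypotheses of
Lemma~\ref{lem:gap}. Hence $|\eta_{k}.B_{w}(B-B')|<1$. Dividing by $|\eta_{k}|$
and passing to the limit along a subsequence, we get $(\eta.B_{w}).(B-B')=0$.
The vectors $\eta.B_{w}$ span $\V$, so $B=B'$.

Next we pass from $\Sigma$ to the group. By the compactness of $O(d)^{\ell}$,
there is $m\ge1$ with $|U_{i}^{m}-I|\le\kappa/2$ for all $i$. Then
\[
|B_{i}^{m}B_{j}-B_{j}B_{i}^{m}|\le\kappa r_{i}^{m}r_{j}=\kappa|B_{i}^{m}B_{j}|
\quad\text{for all }i,j,
\]
so by \eqref{eq:sep} each $B_{i}^{m}$ is central in $G_{\V}$. The element
$Z:=B_{1}^{m}\cdots B_{\ell}^{m}$ of $\Sigma$ is therefore central, and
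$ZB_{i}^{-1}\in\Sigma$ for all $i$. It follows that
\begin{equation}\label{eq:absorb}
\text{for each }h\in G_{\V}\text{ we have }hZ^{n}\in\Sigma
\text{ for all large }n.
\end{equation}
If moreover $|h-I|\le\kappa$, then \eqref{eq:sep} applies to $Z^{n}$ and
$hZ^{n}$, and gives $h=I$. Hence $G_{\V}$ is discrete.

Finally put $\xi:=\eta_{0}$ and $h_{k}:=B_{i_{1}}^{-1}\cdots B_{i_{k}}^{-1}$, so
that $\eta_{k}=\xi.h_{k}$. By discreteness the set
$E:=\{h\in G_{\V}:r_{\min}\le|h|\le1\}$ is finite, and by \eqref{eq:absorb} we
can fix $n\ge0$ with $EZ^{n}\subset\Sigma$. Given $h\in G_{\V}$ with $|h|>1$,
choose $k\ge1$ with $|h_{k-1}|<|hZ^{-n}|\le|h_{k}|$. Then
$h_{k}^{-1}hZ^{-n}\in E$, so $\xi.h=\eta_{k}.B$ for some $B$ in the finite
subset $EZ^{n}$ of $\Sigma$. As $|h|\to\infty$ we have $k\to\infty$, and
Lemma~\ref{lem:chain} gives $|\hmu(\xi.h)|\to L$.
\end{proof}

\section{The discrete case}\label{sec:discrete}

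In this section $G$ is discrete. Let $A\in G$ be any contraction whose coset
generates $G/N$. Each element of $G$ can be written in exactly one way as
$A^{n}V$ with $n\in\Z$ and $V\in N$. Using Lemma~\ref{lem:G}, fix $m\ge1$ such
that $A_{1}^{m}$ is central. Then
\[
J:=I-A_{1}^{m}
\]
is invertible and commutes with every element of $G$. We consider the
following condition.
\begin{enumerate}
\item[(P)] There are $k\ge1$, a P.V. $k$-tuple
$\{\theta_{1},\dots,\theta_{k}\}$, nonzero
$\zeta_{1},\dots,\zeta_{k}\in\C^{d}$ and $P_{i,V}\in\Q[X]$ such that
$A^{-1}\zeta_{j}=\theta_{j}\zeta_{j}$ and
$\ip{Va_{i}}{\zeta_{j}}=P_{i,V}(\theta_{j})$ for all $j$, $i$ and $V\in N$.
\end{enumerate}
The matrix $A^{-1}$ is normal, so $A^{-1}\zeta=\theta\zeta$ implies
$(A^{-1})^{*}\zeta=\overline{\theta}\zeta$. For such an eigenvector $\zeta$ we
therefore have
\begin{equation}\label{eq:eigen}
\ip{A^{-n}x}{\zeta}=\theta^{n}\ip{x}{\zeta}\quad\text{for }n\in\Z\text{ and }
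x\in\R^{d}.
\end{equation}

\begin{prop}\label{prop:nec}
Assume that $a_{1}=0$, and let $\mu$ be the self-similar measure of a positive
probability vector $p$. If there is a nonzero $\xi\in\R^{d}$ with
\[
\liminf_{g\in G,\ |g|\to\infty}|\hmu(\xi.g)|>0,
\]
then \textup{(P)} holds.
\end{prop}

We prove this in Sections~\ref{sub:l2} and~\ref{sub:pisot}, and a converse in
Section~\ref{sub:converse}.

\subsection{A preliminary proposition}\label{sub:l2}

\begin{prop}\label{prop:l2}
Under the hypotheses of Proposition~\ref{prop:nec},
\[
\sum_{g\in G,\ |g|\ge1}\|\ip{\xi.J}{ga_{i}}\|^{2}<\infty
\quad\text{for }1\le i\le\ell.
\]
\end{prop}

\begin{proof}
For $g\in G$ and a word $w$, set
\[
f(g):=\hmu(\xi.g)\quad\text{and}\quad
D_{w}(g):=e(\ip{\xi}{ga_{w}})f(gA_{w})-f(g).
\]
By self-similarity and \eqref{eq:piece}, $f(g)$ is the mean of the numbers
$e(\ip{\xi}{ga_{i}})f(gA_{i})$ with weights $p_{i}$. Their variance is
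\[
\sum_{i}p_{i}|D_{i}(g)|^{2}=\sum_{i}p_{i}\bigl(|f(gA_{i})|^{2}-|f(g)|^{2}\bigr).
\]
We sum this identity over $G_{n}:=\bigcup_{|j|\le n}A^{j}N$. Let $l_{i}\ge1$ be
such that $A_{i}\in A^{l_{i}}N$. Right multiplication by $A_{i}$ maps $A^{j}N$
bijectively onto $A^{j+l_{i}}N$, so the right-hand side telescopes. As
$|f|\le1$, we obtain
\[
\sum_{g\in G_{n}}\sum_{i}p_{i}|D_{i}(g)|^{2}
\le\sum_{i}p_{i}\,\#(G_{n}A_{i}\setminus G_{n})\le\#N\cdot\sum_{i}p_{i}l_{i}.
\]
The bound does not depend on $n$, so each $D_{i}$ is square summable on $G$.
From $a_{wi}=a_{w}+A_{w}a_{i}$ we get
\[
D_{wi}(g)=D_{w}(g)+e(\ip{\xi}{ga_{w}})D_{i}(gA_{w}),
\]
and so, by induction, every $D_{w}$ is square summable.

Now take $u:=i1^{m}$ and $v:=1^{m}i$, where $1^{m}$ is the letter $1$ repeated
$m$ times. Then $A_{u}=A_{v}$, and $a_{u}-a_{v}=Ja_{i}$ because $a_{1}=0$.
Consequently,
\[
|D_{u}(g)-D_{v}(g)|=|e(\ip{\xi}{gJa_{i}})-1|\,|f(gA_{u})|
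\ge4\|\ip{\xi.J}{ga_{i}}\|\,|f(gA_{u})|.
\]
The left-hand side is square summable. By hypothesis, $|f(gA_{u})|$ exceeds a
positive constant for all but finitely many $g$ with $|g|\ge1$, and the
proposition follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nec}}\label{sub:pisot}

We use two classical facts about a power series $\sum_{n\ge0}c_{n}z^{n}$ with
integer coefficients. Both are proved in \cite[Chapter I]{Sa2}.
\begin{itemize}
\item (Kronecker) If $\det(c_{i+j})_{i,j=0}^{n}=0$ for all large $n$, then the
series represents a rational function.
\item (Fatou) If the series represents a rational function, then that function
equals $R/Q$, where $R,Q\in\Z[z]$ have no common root and $Q(0)=1$.
\end{itemize}

\begin{lem}[Pisot \cite{Pi}, K\"ornyei \cite{Ko}]\label{lem:pisot}
Let $\Theta\subset\{z\in\C:|z|>1\}$ be finite and let $\lambda:\Theta\to\C$.
Suppose that the numbers
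$u_{n}:=\sum_{\theta\in\Theta}\lambda(\theta)\theta^{n}$ are real and that
$\sum_{n\ge0}\|u_{n}\|^{2}<\infty$. Let $\theta\in\Theta$ satisfy
$\lambda(\theta)\ne0$. Then $\theta$ is an algebraic integer, and there is
$P\in\Q[X]$ such that every root $\theta'$ of its minimal polynomial with
$|\theta'|\ge1$ lies in $\Theta$ and satisfies $\lambda(\theta')=P(\theta')$.
\end{lem}

\begin{proof}
Write $u_{n}=c_{n}+\epsilon_{n}$ with $c_{n}\in\Z$ and
$|\epsilon_{n}|=\|u_{n}\|$. Let
$\sum_{t=0}^{s}q_{t}X^{t}:=\prod_{\omega\in\Theta}(X-\omega)$. Since
$\sum_{t}q_{t}u_{n+t}=0$, the sequence
\[
y_{n}:=\sum_{t}q_{t}c_{n+t}=-\sum_{t}q_{t}\epsilon_{n+t}
\]
is square summable. Thus $\tau_{j}:=(\sum_{n\ge j}|y_{n}|^{2})^{1/2}$ tends to
$0$.

For $n\ge s$ let $v_{0},\dots,v_{n}$ be the columns of $(c_{i+j})_{i,j=0}^{n}$.
Replace each $v_{j}$ with $j\ge s$ by
$\sum_{t}q_{t}v_{j-s+t}=(y_{i+j-s})_{i=0}^{n}$. As $q_{s}=1$, the determinant
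is unchanged. The first $s$ columns have length at most $C^{n}$, for a
constant $C$. By Hadamard's inequality,
\[
|\det(c_{i+j})_{i,j=0}^{n}|\le C^{sn}\tau_{0}\cdots\tau_{n-s}\longrightarrow0.
\]
These determinants are integers, so they vanish for large $n$. With $R$ and
$Q$ given by the theorems of Kronecker and Fatou, we have in the open unit
disc
\[
\frac{R(z)}{Q(z)}=\sum_{\omega\in\Theta}\frac{\lambda(\omega)}{1-\omega z}
-\sum_{n\ge0}\epsilon_{n}z^{n}.
\]
Because $\epsilon_{n}\to0$, the last series is holomorphic in that disc and is
$o(1/(1-|z|))$ as $|z|\to1$. Hence $R/Q$ has no pole on the unit circle. It
follows that the roots of $Q$ in the closed unit disc are exactly the points
$1/\omega$ with $\omega\in\Theta$ and $\lambda(\omega)\ne0$. They are simple,
and comparing residues at them gives
\begin{equation}\label{eq:res}
\lambda(\omega)=-\omega R(1/\omega)/Q'(1/\omega).
\end{equation}

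In particular $\theta$ is a root of the monic integer polynomial
$X^{\deg Q}Q(1/X)$, and $\lambda(\theta)=P(\theta)$ for some $P\in\Q[X]$. If
$\theta'$ is as in the statement, then $1/\theta'$ is a root of $Q$ in the
closed unit disc. So $\theta'\in\Theta$ and \eqref{eq:res} holds for it as
well. The field isomorphism $\Q(\theta)\to\Q(\theta')$ sending $\theta$ to
$\theta'$ now gives $\lambda(\theta')=P(\theta')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Decompose the nonzero vector $\xi.J$ as $\sum_{\theta\in\Theta}\zeta_{\theta}$,
where $\zeta_{\theta}\ne0$ is an eigenvector of $A^{-1}$ with eigenvalue
$\theta$. Each $\theta\in\Theta$ has modulus $|A|^{-1}>1$. Put
$\lambda_{i,V}(\theta):=\ip{Va_{i}}{\zeta_{\theta}}$. By \eqref{eq:eigen},
\[
\ip{A^{-n}Va_{i}}{\xi.J}=\sum_{\theta\in\Theta}\lambda_{i,V}(\theta)\theta^{n}
\quad\text{for }n\in\Z.
\]
By Proposition~\ref{prop:l2}, every $\lambda_{i,V}$ therefore satisfies the
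hypotheses of Lemma~\ref{lem:pisot}. By \eqref{eq:span}, some value
$\lambda_{i,V}(\theta)$ is nonzero. This $\theta$ is then an algebraic integer,
and the roots $\theta_{1},\dots,\theta_{k}$ of its minimal polynomial outside
the open unit disc all lie in $\Theta$. So they form a P.V. $k$-tuple. Set
$\zeta_{j}:=\zeta_{\theta_{j}}$.

Now let $i$ and $V$ be arbitrary. If $\lambda_{i,V}(\theta_{j})=0$ for all $j$,
take $P_{i,V}=0$. Otherwise Lemma~\ref{lem:pisot}, applied at some $\theta_{j}$
with $\lambda_{i,V}(\theta_{j})\ne0$, provides $P_{i,V}$.
\end{proof}

\subsection{Construction of non-Rajchman self-similar measures}
\label{sub:converse}

Here we do not assume that $a_{1}=0$.

\begin{prop}\label{prop:suf}
If \textup{(P)} holds, then the self-similar measure $\mu$ is non-Rajchman for
every probability vector $p$ with $p_{1}$ sufficiently close to $1$.
\end{prop}

\begin{proof}
After multiplying all the $\zeta_{j}$ by one positive integer, we may assume
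that $P_{i,V}\in\Z[X]$. The vector $\zeta:=\zeta_{1}+\dots+\zeta_{k}$ is
nonzero, since the $\theta_{j}$ are distinct. By \eqref{eq:eigen},
\begin{equation}\label{eq:trace}
\ip{A^{-n}Va_{i}}{\zeta}=\sum_{j=1}^{k}\theta_{j}^{n}P_{i,V}(\theta_{j})
\quad\text{for }n\in\Z.
\end{equation}
A P.V. tuple is closed under complex conjugation, so these numbers are real.
By \eqref{eq:span} this forces $\zeta\in\R^{d}$.

As $n\to-\infty$, the sum in \eqref{eq:trace} tends to $0$ exponentially. For
$n\ge0$ it becomes an integer, namely a sum of traces of algebraic integers,
when it is extended over all the Galois conjugates of
$\theta_{1},\dots,\theta_{k}$. The added conjugates lie in the open unit disc,
so the distance from \eqref{eq:trace} to $\Z$ tends to $0$ exponentially as
$n\to+\infty$ too. Thus every $a_{i}$ belongs to
\[
M:=\Bigl\{x\in\R^{d}:\sum_{g\in G}\|\ip{\zeta}{gx}\|<\infty\Bigr\},
\]
which is a $G$-invariant additive group.

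Let $x_{1}$ be the fixed point of $\varphi_{1}$, and set
$b_{i}:=\varphi_{i}(x_{1})-x_{1}$, so that $b_{1}=0$. We have
$Jx_{1}=\varphi_{1}^{m}(0)=\sum_{j=0}^{m-1}A_{1}^{j}a_{1}\in M$, and hence
$Jb_{i}=Ja_{i}+(A_{i}-I)Jx_{1}\in M$. For the nonzero vector $\xi:=\zeta.J$ this
says that
\[
C:=\max_{i}\sum_{g\in G}\|\ip{\xi}{gb_{i}}\|<\infty.
\]

Let $I_{1},I_{2},\ldots$ be independent random indices with law $p$, and put
$Y_{n}:=A_{I_{1}}\cdots A_{I_{n}}$. Since
$\varphi_{i}(x_{1}+y)=x_{1}+b_{i}+A_{i}y$, the measure $\mu$ is the law of
$x_{1}+T$, where $T:=\sum_{n\ge0}Y_{n}b_{I_{n+1}}$. Let $h\in G$. The elements
$hY_{0},hY_{1},\ldots$ of $G$ are distinct, as their norms strictly decrease,
and $I_{n+1}$ is independent of $Y_{n}$. Therefore
\[
\mathbb{E}\|\ip{\xi.h}{T}\|
\le\sum_{i=2}^{\ell}p_{i}\,\mathbb{E}\sum_{n\ge0}\|\ip{\xi}{hY_{n}b_{i}}\|
\le C(1-p_{1}).
\]
It follows that $|\hmu(\xi.h)|\ge1-2\pi C(1-p_{1})$ for all $h\in G$. The
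frequencies $\xi.h$ form an unbounded set and $C$ does not depend on $p$, so
the proposition is proved.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with a remark on an arbitrary projection $\Phi'$, with $\V$ and $S$
as in Definition~\ref{def:proj}. Let $S_{0}$ be the linear part of $S$. Since
$\pi_{\V}$ commutes with every $A_{i}$,
\begin{equation}\label{eq:inter}
(S\circ\pi_{\V})\circ\varphi_{i}=\varphi_{i}'\circ(S\circ\pi_{\V}).
\end{equation}
So the attractor of $\Phi'$ is $S\pi_{\V}(K)$. This set lies in no hyperplane
of $\R^{d'}$, and hence $\Phi'$ is affinely irreducible. Also, if $\mu$ and
$\mu'$ are the self-similar measures of $\Phi$ and $\Phi'$ for the same $p$,
then $\mu'=S\pi_{\V}\mu$ by \eqref{eq:inter}. Thus
\begin{equation}\label{eq:proj}
|\widehat{\mu'}(S_{0}v)|=|\hmu(v)|\quad\text{for }v\in\V.
\end{equation}

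Assume that some projection $\Phi'$ has properties (\ref{c1}) and (\ref{c2}).
By Lemma~\ref{lem:G} its group $\mathbf{H}$ is discrete. The cyclic group
$\mathbf{H}/\mathbf{N}$ is nontrivial, so it is generated by the coset of a
contraction $A$, and (\ref{c2}) says that $\Phi'$ satisfies (P). By
Proposition~\ref{prop:suf}, $\mu'$ is non-Rajchman for some positive $p$. By
\eqref{eq:proj}, so is $\mu$.

Conversely, assume that $\mu$ is non-Rajchman for a positive $p$, and take
$\V$ and $\xi$ from Proposition~\ref{prop:reduction}. Choose $S$ so that
$S\circ\pi_{\V}$ sends the fixed point of $\varphi_{1}$ to $0$. Then $a_{1}'=0$
by \eqref{eq:inter}. The group $\mathbf{H}=S_{0}G_{\V}S_{0}^{-1}$ is discrete,
so (\ref{c1}) holds by Lemma~\ref{lem:G}. For
$g=S_{0}hS_{0}^{-1}\in\mathbf{H}$, we get from \eqref{eq:proj} that
\[
|\widehat{\mu'}((S_{0}\xi).g)|=|\hmu(\xi.h)|\longrightarrow L>0
\quad\text{as }|g|\to\infty.
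\]
Hence Proposition~\ref{prop:nec} applies to $\Phi'$, for every contraction
$A\in\mathbf{H}$ whose coset generates $\mathbf{H}/\mathbf{N}$. This is
property (\ref{c2}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br}
J.~Br\'emont.
\newblock Self-similar measures and the Rajchman property.
\newblock {\em Ann. H. Lebesgue}, 4:973--1004, 2021.
\newblock arXiv:1910.03463.

\bibitem{BM}
G.~Brown and W.~Moran.
\newblock Bernoulli measure algebras.
\newblock {\em Acta Math.}, 132:77--109, 1974.

\bibitem{BDGHU}
D.~Buraczewski, E.~Damek, Y.~Guivarc'h, A.~Hulanicki, and R.~Urban.
\newblock Tail-homogeneity of stationary measures for some multidimensional
stochastic recursions.
\newblock {\em Probab. Theory Related Fields}, 145:385--420, 2009.

\bibitem{Er}
P.~Erd\H{o}s.
\newblock On a family of symmetric Bernoulli convolutions.
\newblock {\em Amer. J. Math.}, 61(4):974--976, 1939.

\bibitem{FY}
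D.-J. Feng and T.-H. Yi.
\newblock On the Rajchman property of homogeneous self-affine measures, 2026.
\newblock arXiv:2609.23474.

\bibitem{Hut}
J.~E. Hutchinson.
\newblock Fractals and self-similarity.
\newblock {\em Indiana Univ. Math. J.}, 30(5):713--747, 1981.

\bibitem{Ko}
I.~K\"ornyei.
\newblock On a theorem of Pisot.
\newblock {\em Publ. Math. Debrecen}, 34(3-4):169--179, 1987.

\bibitem{LS}
J.~Li and T.~Sahlsten.
\newblock Trigonometric series and self-similar sets.
\newblock {\em J. Eur. Math. Soc.}, 24(1):341--368, 2022.

\bibitem{Pi}
C.~Pisot.
\newblock La r\'epartition modulo 1 et les nombres alg\'ebriques.
\newblock {\em Ann. Scuola Norm. Super. Pisa Cl. Sci.}, 7(3-4):205--248, 1938.

\bibitem{Ra}
A.~Rapaport.
\newblock On the Rajchman property for self-similar measures on $\R^{d}$.
\newblock {\em Adv. Math.}, 403:108375, 2022.
\newblock arXiv:2104.03955.

\bibitem{Sa}
R.~Salem.
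\newblock Sets of uniqueness and sets of multiplicity.
\newblock {\em Trans. Amer. Math. Soc.}, 54(2):218--228, 1943.

\bibitem{Sa2}
R.~Salem.
\newblock {\em Algebraic numbers and Fourier analysis}.
\newblock D. C. Heath and Co., Boston, 1963.

\bibitem{VY}
P.~P. Varj\'u and H.~Yu.
\newblock Fourier decay of self-similar measures and self-similar sets of
uniqueness.
\newblock {\em Anal. PDE}, 15(3):843--858, 2022.
\newblock arXiv:2004.09358.

\end{thebibliography}

\end{document}
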